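\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Permutation quadrinomials and pencils]{A short proof of the Ding--Zieve
classification of permutation quadrinomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ and $Q$ be powers of the same prime. Ding and Zieve found all permutations of
$\F_{q^2}$ given by $X^rA(X^{q-1})$, where $r\equiv Q+1\pmod{q+1}$ and
$A(X)=aX^{Q+1}+bX^Q+cX+d$. We give a short, self-contained proof of their
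classification, including the criterion on the coefficients, the explicit list, and the
version for $(q+1)$-th roots of unity in arbitrary characteristic. Ramification theory
is replaced by the choice of a singular member of a pencil of $2\times2$ matrices, and
the criterion on the coefficients is read off from the Pl\"ucker coordinates of the
pencil.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{permutation polynomial} over a finite field is a polynomial which takes each
value in the field exactly once. Many of the known sparse examples over $\F_{q^2}$ have
the shape $X^rA(X^{q-1})$. For these, bijectivity is governed by the behavior of a
rational function on the group $\mu_{q+1}$ of $(q+1)$-th roots of unity \cite{Zlem,ZR}.

Ding and Zieve \cite{DZ} settled a number of conjectures about such polynomials by
means of one classification, and our purpose is to give a simpler proof of it.
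Throughout, $p$ is a prime, $k$ and $\ell$ are positive integers, $q:=p^k$ and
$Q:=p^\ell$. We fix $a,b,c,d\in\F_{q^2}$ and a positive integer
$r\equiv Q+1\pmod{q+1}$, and put
\begin{align*}
A(X)&:=aX^{Q+1}+bX^Q+cX+d,\\
B(X)&:=d^qX^{Q+1}+c^qX^Q+b^qX+a^q.
\end{align*}
Let $\ord_2$ denote the $2$-adic valuation, and let $m:=2^{\ord_2(\gcd(k,\ell))}$.
The three results below are \cite[Thms.~1.1--1.3]{DZ}.

\begin{thm}\label{coef}
For $X^rA(X^{q-1})$ to permute\/ $\F_{q^2}$, the following five conditions together
are necessary and sufficient:
\begin{enumerate}
\item $\gcd(r,q-1)=1$;
\item $p=2$;
\item $e:=a^{q+1}+b^{q+1}+c^{q+1}+d^{q+1}\ne0$;
\item $(ab^q+cd^q)^Q=e^{Q-1}(ac^q+bd^q)$;
\item $\Tr_{\F_q/\F_{2^m}}\bigl((b^{q+1}+c^{q+1})/e\bigr)=\lcm(k,\ell)/m$.
\end{enumerate}
\end{thm}

The second result lists the solutions. Multiplying out the products in it gives the
formulas printed in \cite{DZ}.

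\begin{thm}\label{list}
The polynomial $X^rA(X^{q-1})$ permutes\/ $\F_{q^2}$ precisely when $\gcd(r,q-1)=1$,
$p=2$, and $A(X)=\delta A_0(\gamma X)$, where $\delta\in\F_{q^2}^\times$,
$\gamma\in\mu_{q+1}$, and one of these cases occurs:
\begin{enumerate}
\item $\ord_2(k)\le\ord_2(\ell)$, and $A_0(X)$ is
\[
(\alpha X+\alpha^q)^{Q+1}+\beta(X+1)^{Q+1}
\]
with $\alpha,\beta\in\F_{q^2}\setminus\F_q$;
\item $\ord_2(k)\ne\ord_2(\ell)$, and $A_0(X)$ is $X^{Q+1}$ or
\[
(\alpha^qX+1)^{Q+1}+\beta(X+\alpha)^{Q+1}
\]
with $\alpha,\beta\in\F_{q^2}\setminus\mu_{q+1}$;
\item $\ord_2(k)\ge\ord_2(\ell)$, and $A_0(X)$ is $X^Q$ or
\[
(\alpha^qX+1)^Q(X+\alpha)+\beta(X+\alpha)^Q(\alpha^qX+1)
\]
with $\alpha,\beta\in\F_{q^2}\setminus\mu_{q+1}$.
\end{enumerate}
\end{thm}

Both are consequences of the third result, in which the exclusion of odd $p$ is no
longer obvious.

\begin{thm}\label{main}
Each of the following statements implies the other two:
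\begin{enumerate}
\item $A$ vanishes nowhere on $\mu_{q+1}$, and $B/A$ permutes $\mu_{q+1}$;
\item items \emph{(2)--(5)} of Theorem~\emph{\ref{coef}} are satisfied;
\item $p=2$ and $A(X)=\delta A_0(\gamma X)$ with $\delta,\gamma,A_0$ as in
Theorem~\emph{\ref{list}}.
\end{enumerate}
\end{thm}

We compare our argument with the earlier ones. The proof in \cite{DZ} first works out
the ramification of $B/A$, through a long list of cases. It then excludes one
ramification type by a general theorem, which rests on the Riemann--Hurwitz formula and
on the classification \cite{DZ1} of permutation rational functions of degrees $3$ and
$4$, sporadic examples included. Two further sections convert the outcome into
conditions on $a,b,c,d$. Chan and Xiong \cite{CX} follow the same geometric method to
obtain normal forms for the whole family. G\"olo\u{g}lu \cite{Gol} gave another
classification, up to linear equivalence, of the corresponding bijections of
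$\bP^1(\F_q)$; see \cite[\S1]{GK} for a recent account, and see also \cite{KMKJ} for
quadrinomials with $p=2$ and $r=Q+1$. The proof below needs no ramification theory and
no previous classification. Beyond linear algebra it uses only unique factorization
and the first properties of finite fields.

Our basic object is the pencil spanned by $A$ and $B$, regarded as binary forms of
degree $Q+1$. There are three steps.
\begin{enumerate}
\item Since $ad-bc$ is a quadratic function of $A$, some member of the pencil factors
over $\F_{q^2}$ as $L^QM$ with $L$ and $M$ linear. If item (1) of Theorem~\ref{main}
holds, this forces the pencil to have one of the ``standard'' shapes
$\spn{L^{Q+1},M^{Q+1}}$ and $\spn{L^QM,M^QL}$.
\item A standard pencil has a type $(i,j)\in\{0,1\}^2$. It gives a permutation exactly
when $p=2$ and $(i,j)$ satisfies a single congruence modulo $2$.
\item For $p=2$, conditions (3) and (4) of Theorem~\ref{coef} say that the pencil has
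the Pl\"ucker coordinates of a standard pencil, and condition (5) is the congruence
from step 2.
\end{enumerate}

The simplification lies in steps 1 and 3, and several ingredients are borrowed. The
summation over $\mu_{q+1}$ in step 1, which is in the spirit of Hermite's criterion,
is taken from the proof of \cite[Lemma~4.2]{DZ}; we carry it out in full. Step 2 and
the derivation of the explicit list are the easy part of \cite[\S5]{DZ}, rearranged.
The quadratics in \eqref{det} and \eqref{normal} are, up to normalization, the
polynomials $W$ and $U$ of \cite[\S3]{DZ}. Studying a pencil of matrices through its
singular members is classical; see \cite{LS} for the related geometry of
$2\times2\times2$ tensors over finite fields and its link with Dickson's theorem on
two-dimensional semifields. We have not compared our argument with the texts of
\cite{Gol} and \cite{KMKJ}, and claim no priority over them for individual steps.

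Section~\ref{sec:prelim} restates the problem in terms of pencils.
Sections~\ref{sec:sep}, \ref{sec:std} and \ref{sec:coef} carry out the three steps in
order, and section~\ref{sec:main} deduces the theorems.

\section{Preliminaries}\label{sec:prelim}

These conventions are in force from now on:
\begin{itemize}
\item $\mu:=\mu_{q+1}$, and $\bar x:=x^q$ for $x\in\F_{q^2}$;
\item $n:=\gcd(k,\ell)$, $k':=k/n$ and $\ell':=\ell/n$, so that $k'$ and $\ell'$ are
coprime;
\item a \emph{form} is a homogeneous $F\in\F_{q^2}[X,Y]$, and linear forms are assumed
to be nonzero;
\item $F(x)$ means $F(x,1)$, and $x$ is a \emph{root} of $F$ if $F(x)=0$;
\item $F\sim G$ means that $F$ is a nonzero scalar multiple of $G$, and $\spn{F,G}$ is
the $\F_{q^2}$-span of $F$ and $G$.
\end{itemize}

\subsection{Conjugate reciprocal forms}

Let $F^*$ be the form obtained from $F$ by conjugating its coefficients and
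interchanging $X$ and $Y$. Then $F^{**}=F$ and $(FG)^*=F^*G^*$. Since $\bar x=1/x$ on
$\mu$, we have
\begin{equation}\label{star}
F^*(x)=x^{\deg F}\,\overline{F(x)}\qquad\text{for }x\in\mu.
\end{equation}

\begin{defn}
A pair $(L,M)$ of linearly independent linear forms has \emph{type $0$} if $L^*=M$,
and has \emph{type $1$} if $L^*=L$ and $M^*=M$.
\end{defn}

\begin{lemma}\label{forms}
Let $L$ and $M$ be linear forms.
\begin{enumerate}
\item $L$ has a root in $\mu$ if and only if $L^*\sim L$. In that case some nonzero
scalar multiple of $L$ is fixed by $*$.
\item The function $L/M$ is a bijection $\mu\to\mu$ if $(L,M)$ has type $0$, and a
bijection $\mu\to\bP^1(\F_q)$ if $(L,M)$ has type $1$.
\item Every nonzero form $uX^2+wXY+\bar uY^2$ with $w\in\F_q$ is a product of two
linear forms.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $L=uX+vY$, both conditions say $u\bar u=v\bar v$. If this holds then
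$v/u=s^{q-1}$ for some $s\in\F_{q^2}^\times$, so $L\sim sX+\bar sY$.

(2) The function $L/M$ has degree one and so is injective. By \eqref{star}, its values
on $\mu$ have norm $1$ in type $0$, and are fixed by conjugation in type $1$. Both
$\mu$ and $\bP^1(\F_q)$ have $q+1$ elements.

(3) This is clear if $u=0$. Otherwise, multiplying by $u$ and putting $Z:=uX$ gives
$Z^2+wZY+u\bar uY^2$, which has coefficients in $\F_q$ and hence factors over
$\F_{q^2}$.
\end{proof}

\subsection{From permutations to pencils}

Let $V$ be the space of forms
\[
F=F_1X^{Q+1}+F_2X^QY+F_3XY^Q+F_4Y^{Q+1},
\]
which we also write as row vectors $(F_1,F_2,F_3,F_4)$. We identify $A$ with
$(a,b,c,d)\in V$, so that $B$ becomes $A^*=(\bar d,\bar c,\bar b,\bar a)$. The next
lemma is the usual reduction from \cite{Zlem,ZR}.

\begin{lemma}\label{reduce}
The polynomial $f(X):=X^rA(X^{q-1})$ permutes\/ $\F_{q^2}$ if and only if
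$\gcd(r,q-1)=1$ and item \emph{(1)} of Theorem~\emph{\ref{main}} holds.
\end{lemma}

\begin{proof}
We have $f(sx)=s^rf(x)$ for $s\in\F_q$. So $f$ is bijective if and only if it has no
root in $\F_{q^2}^\times$, the integer $r$ is coprime to $q-1$, and $f$ permutes
$\F_{q^2}^\times/\F_q^\times$. The map $x\mapsto z:=x^{q-1}$ identifies this quotient
with $\mu$, and if $A(z)\ne0$ then $f(x)^{q-1}=z^{Q+1}A(z)^{q-1}=B(z)/A(z)$ by
\eqref{star}.
\end{proof}

\begin{defn}
A \emph{pencil} is a two-dimensional subspace of $V$. It is \emph{separating} if none
of its nonzero members has two distinct roots in $\mu$. It is \emph{standard of type
$(i,j)$} if it equals $\cP_j(L,M)$ for some pair $(L,M)$ of type $i$, where
\[
\cP_0(L,M):=\spn{L^{Q+1},M^{Q+1}},\qquad \cP_1(L,M):=\spn{L^QM,M^QL}.
\]
\end{defn}

\begin{lemma}\label{sep}
For $F,G\in V$, the space $\spn{F,G}$ is a separating pencil if and only if $F$ and
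$G$ have no common root in $\mu$ and $G/F$ is injective on $\mu$. In particular,
$\spn{F,F^*}$ is a separating pencil if and only if $F$ has no root in $\mu$ and
$F^*/F$ permutes $\mu$.
\end{lemma}

\begin{proof}
Both sides of the first equivalence say that $F(x)G(y)\ne F(y)G(x)$ for all distinct
$x,y\in\mu$. The second equivalence follows by \eqref{star}.
\end{proof}

Thus item (1) of Theorem~\ref{main} says that $\spn{A,A^*}$ is a separating pencil.

\section{Separating pencils}\label{sec:sep}

This section contains the heart of the proof. The characteristic is arbitrary.

\begin{prop}\label{key}
If $\cP:=\spn{A,A^*}$ is a separating pencil, then it is standard.
\end{prop}

\begin{proof}
Call $F\in V$ \emph{split} if $F=L^QM$ for linear forms $L$ and $M$, and put
$\det F:=F_1F_4-F_2F_3$. A matrix has rank one exactly when it is a nonzero column
times a nonzero row, and every element of $\F_{q^2}$ is a $Q$-th power. Hence a nonzero
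$F$ is split if and only if $\det F=0$. By Lemma~\ref{forms}(3), the expression
\begin{equation}\label{det}
\det(sA+tA^*)=(ad-bc)s^2+(a\bar a+d\bar d-b\bar b-c\bar c)st+\overline{(ad-bc)}\,t^2
\end{equation}
vanishes for some $s,t\in\F_{q^2}$ which are not both zero. So $\cP$ has a split
member.

\smallskip
\emph{Case 1: some split $F=L^QM$ in $\cP$ satisfies $F^*\not\sim F$.}
Since $*$ preserves $\cP$, we have $\cP=\spn{F,F^*}$. By Lemma~\ref{sep}, $F$ has no
root in $\mu$ and $F^*/F$ permutes $\mu$. Then $L$ has no root in $\mu$, so by
Lemma~\ref{forms} the pair $(L^*,L)$ has type $0$, and $z:=L^*(x)/L(x)$ runs through
$\mu$ when $x$ does. Write $M=sL-tL^*$ with $s,t\in\F_{q^2}$. For $x\in\mu$ we get
\[
\frac{F^*(x)}{F(x)}=z^Q\,\frac{\bar sz-\bar t}{s-tz}=z^{Q+1}(s-tz)^{q-1}
=\sum_{h=0}^{q-1}s^{q-1-h}t^hz^{Q+1+h}.
\]
Sum this over $x\in\mu$. The left side gives the sum of the elements of $\mu$, which
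is $0$. On the right, $\sum_{z\in\mu}z^N$ is $1$ if $q+1$ divides $N$, and is $0$
otherwise. Exactly one of $Q,Q+1,\dots,Q+q$ is divisible by $q+1$, and it is not $Q$.
Therefore $s^{q-1-h}t^h=0$ for some $h$, so that $t=0$ or $s=0$. Accordingly $\cP$ is
$\cP_0(L,L^*)$ or $\cP_1(L,L^*)$.

\smallskip
\emph{Case 2: every split $F=L^QM$ in $\cP$ satisfies $F^*\sim F$.}
Since $Q>1$, unique factorization gives $L^*\sim L$ and $M^*\sim M$ for each such $F$.
By Lemma~\ref{forms}(1), both $L$ and $M$ have a root in $\mu$, and these roots agree
because $\cP$ is separating. So every split member of $\cP$ is a scalar multiple of
$(X-xY)^{Q+1}$ for some $x\in\mu$. Fix one member $F=(X-xY)^{Q+1}$ of this kind. Its
coefficient vector is $(1,-x,-x^Q,x^{Q+1})$, whence
\[
\det(A+sF)=\det A+sA(x).
\]
As $A(x)\ne0$, we can choose $s\in\F_{q^2}$ so that $G:=A+sF$ has $\det G=0$. Now
$G(x)\ne0$, so $G$ is split and $G\sim(X-yY)^{Q+1}$ with $y\in\mu\setminus\{x\}$. By
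Lemma~\ref{forms}(1), the pencil $\cP=\spn{F,G}$ is standard of type $(1,0)$.
\end{proof}

\section{Bijections from standard pencils}\label{sec:std}

Here we decide which standard pencils are separating, and obtain the explicit list.

\begin{prop}\label{which}
A standard pencil of type $(i,j)$ is separating if and only if $p=2$ and
\begin{equation}\label{parity}
i\ell'+jk'\equiv k'\ell'\pmod 2.
\end{equation}
\end{prop}

\begin{proof}
Let the pencil be $\cP_j(L,M)$. In type $(1,1)$ both generators vanish at the root of
$L$ in $\mu$, so the pencil is not separating. Also \eqref{parity} fails, since $k'$
and $\ell'$ are not both even.

Now let $ij=0$. The generators have no common root in $\mu$, and their ratio is
$(L/M)^{Q+(-1)^j}$. By Lemmas~\ref{sep} and \ref{forms}(2), the pencil is separating
if and only if $X^{Q+(-1)^j}$ permutes $\mu$ (if $i=0$) or $\bP^1(\F_q)$ (if $i=1$).
This means that $q+(-1)^i$ and $Q+(-1)^j$ are coprime, which is false for odd $p$.

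Let $p=2$ and $s:=2^n$, so that these two numbers are $s^{k'}+(-1)^i$ and
$s^{\ell'}+(-1)^j$. Modulo any common prime factor, which is necessarily odd, we have
$s^{2k'}\equiv s^{2\ell'}\equiv1$ and hence $s\equiv\pm1$. Since $ij=0$ we cannot have
$s\equiv1$. Thus $s\equiv-1$, which forces $k'+i$ and $\ell'+j$ to be odd. Conversely,
if $k'+i$ and $\ell'+j$ are odd then $s+1$ is a common factor. So the numbers are
coprime if and only if $(k'+i)(\ell'+j)$ is even, which is \eqref{parity}.
\end{proof}

\begin{prop}\label{param}
In Theorem~\emph{\ref{main}}, item \emph{(1)} is equivalent to item \emph{(3)}.
\end{prop}

\begin{proof}
By Propositions~\ref{key} and \ref{which}, item (1) holds if and only if $p=2$ and
$\spn{A,A^*}$ is standard of a type satisfying \eqref{parity}. This excludes type
$(1,1)$. For the types $(1,0)$, $(0,0)$ and $(0,1)$, condition \eqref{parity} says
respectively that $k'$ is odd, that $k'\ell'$ is even, and that $\ell'$ is odd. These
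are the three conditions on $\ord_2(k)$ and $\ord_2(\ell)$ in Theorem~\ref{list}. It
remains to write down $A$ for each type.

The pairs of type $1$ are $L=uX+\bar uY$, $M=vX+\bar vY$ with $v\ne0$ and
$\alpha:=u/v\notin\F_q$. In terms of $\gamma:=v/\bar v$, which can be any element of
$\mu$, they are $L=\bar v(\alpha\gamma X+\bar\alpha Y)$ and $M=\bar v(\gamma X+Y)$. We
have $\spn{A,A^*}=\cP_0(L,M)$ if and only if $A=sL^{Q+1}+tM^{Q+1}$ with
$s\bar t\ne\bar st$, that is, with $s\ne0$ and $\beta:=t/s\notin\F_q$. This gives
exactly case (1) of Theorem~\ref{list}.

For a pair $(L,L^*)$ of type $0$, put $F:=L^{Q+1}$ if $j=0$ and $F:=L^QL^*$ if $j=1$.
Then $\spn{A,A^*}=\cP_j(L,L^*)$ if and only if
\begin{equation}\label{shape}
A=sF+tF^*\quad\text{with}\quad s\bar s\ne t\bar t.
\end{equation}
We are free to rescale $L$ and to interchange it with $L^*$. If $sL(0)$ or $tL^*(0)$
is nonzero, we may thus assume that $s\ne0$ and $L=\bar\alpha X+Y$. Then
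$A\sim F+\beta F^*$ with $\alpha,\beta\notin\mu$. If both are zero, we may still assume
$s\ne0$. Then $L\sim X$ and $t=0$, so $A\sim X^{Q+1}$ if $j=0$ and $A\sim X^QY$ if
$j=1$. Hence we are in case (2) or (3) of Theorem~\ref{list}, according as $j=0$ or
$j=1$. Conversely, each $A_0$ in those cases has the shape \eqref{shape} for the
corresponding $j$. Passing from $A_0(X)$ to $\delta A_0(\gamma X)$ does not affect
item (1), because that item says that $x\mapsto x^{Q+1}A(x)^{q-1}$ permutes $\mu$.
\end{proof}

\section{The conditions on the coefficients}\label{sec:coef}

In this section $p=2$. For $F,G\in V$ put $\pi_{12}:=F_1G_2+F_2G_1$, and similarly for
the other pairs of indices. These minors form the Pl\"ucker vector
\[
[F,G]:=(\pi_{12},\pi_{13},\pi_{14},\pi_{23},\pi_{24},\pi_{34}),
\]
which is nonzero exactly when $\spn{F,G}$ is a pencil. A change of basis of the pencil
multiplies this vector by a nonzero scalar. Conversely, the vector determines the
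pencil, as the row space of the $4\times4$ matrix $F^{T}G+G^{T}F$ of minors. Expanding
both sides verifies the Pl\"ucker relation
\begin{equation}\label{plucker}
\pi_{14}\pi_{23}=\pi_{12}\pi_{34}+\pi_{13}\pi_{24}.
\end{equation}

\begin{prop}\label{translate}
For $p=2$, the space $\spn{A,A^*}$ is a standard pencil if and only if conditions
\emph{(3)} and \emph{(4)} of Theorem~\emph{\ref{coef}} hold. If it is standard of type
$(i,j)$, then
\[
\Tr_{\F_q/\F_{2^m}}\Bigl(\frac{b\bar b+c\bar c}{e}\Bigr)=i\ell'+jk'.
\]
\end{prop}

\begin{proof}
We have
\[
[A,A^*]=(a\bar c+b\bar d,\ a\bar b+c\bar d,\ a\bar a+d\bar d,\ b\bar b+c\bar c,\
\bar ab+\bar cd,\ \bar ac+\bar bd).
\]
The two middle entries have sum $e\in\F_q$. So (3) and (4) say exactly that $[A,A^*]$
is a nonzero scalar multiple of
\[
\Pi(u,\eta):=(u^Q,\ u,\ \eta+1,\ \eta,\ \bar u,\ \bar u^Q)
\]
for some $u,\eta\in\F_{q^2}$. In that case the scalar is $e$, and
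$\eta=(b\bar b+c\bar c)/e$.

Next we find the Pl\"ucker vectors of the standard pencils. Let $L=\alpha X+\beta Y$
and $M=\gamma X+\delta Y$ form a pair of type $i$. The coefficient
$\alpha\delta+\beta\gamma$ of $XY$ in $LM$ is nonzero because $L$ and $M$ are
independent, and it lies in $\F_q$ because $(LM)^*=LM$. Dividing $L$ and $M$ by its
square root changes neither the type nor the pencils $\cP_j(L,M)$, and makes
\begin{equation}\label{normal}
LM=uX^2+XY+\bar uY^2
\end{equation}
for some $u\in\F_{q^2}$. Every $u$ occurs in this way. Indeed, by
Lemma~\ref{forms}(3) the right side of \eqref{normal} has two linear factors, which are
independent as the middle coefficient is nonzero. Up to scalars, $*$ either swaps them
or fixes both, so by Lemma~\ref{forms}(1) they can be rescaled to a pair of type $0$
or $1$.

Assume \eqref{normal} and put $t:=\alpha\delta$. Then $\beta\gamma=t+1$,
$\alpha\gamma=u$ and $\beta\delta=\bar u$. In type $0$ we have $t=\alpha\bar\alpha$,
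and in type $1$ we have $\bar t=\beta\gamma$. Therefore
\begin{equation}\label{t}
t^2+t=u\bar u\qquad\text{and}\qquad t^q+t=i.
\end{equation}
The generators of $\cP_0(L,M)$ and of $\cP_1(L,M)$ are the rows of
\[
\begin{pmatrix}
\alpha^Q\alpha&\alpha^Q\beta&\beta^Q\alpha&\beta^Q\beta\\
\gamma^Q\gamma&\gamma^Q\delta&\delta^Q\gamma&\delta^Q\delta
\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}
\alpha^Q\gamma&\alpha^Q\delta&\beta^Q\gamma&\beta^Q\delta\\
\gamma^Q\alpha&\gamma^Q\beta&\delta^Q\alpha&\delta^Q\beta
\end{pmatrix}.
\]
For both matrices the minors $\pi_{12},\pi_{13},\pi_{24},\pi_{34}$ are
$u^Q,u,\bar u,\bar u^Q$. For the first one,
\begin{align*}
\pi_{14}&=t^{Q+1}+(t+1)^{Q+1}=t^Q+t+1,\\
\pi_{23}&=t^Q(t+1)+(t+1)^Qt=t^Q+t,
\end{align*}
and for the second these two values are interchanged. Thus
\begin{equation}\label{stdvec}
\cP_j(L,M)\ \text{ has Pl\"ucker vector }\ \Pi(u,\,t^Q+t+j).
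\end{equation}

If $\spn{A,A^*}$ is standard, then (3) and (4) follow from \eqref{stdvec}. Conversely,
suppose that $[A,A^*]=e\,\Pi(u,\eta)$ with $e\ne0$, and choose $L$, $M$ and $t$ as above
for this $u$. By \eqref{plucker} and \eqref{t},
\[
\eta^2+\eta=(u\bar u)^Q+u\bar u=(t^Q+t)^2+(t^Q+t).
\]
Hence $\eta=t^Q+t+j$ for some $j\in\{0,1\}$, and $\spn{A,A^*}=\cP_j(L,M)$ by
\eqref{stdvec}.

Finally, let $\spn{A,A^*}$ have type $(i,j)$, so that $\eta=t^Q+t+j$ by \eqref{stdvec}.
Let $\phi$ be the $2^m$-th power map on $\F_{q^2}$, and consider the commuting additive
maps $T_h:=1+\phi+\dots+\phi^{h-1}$. With $w:=\phi(t)+t$ we have $T_{\ell/m}(w)=t^Q+t$
and $T_{k/m}(w)=t^q+t=i$. Therefore
\[
\Tr_{\F_q/\F_{2^m}}(\eta)=T_{k/m}\bigl(T_{\ell/m}(w)+j\bigr)
=T_{\ell/m}(i)+T_{k/m}(j)=i\,\frac{\ell}{m}+j\,\frac{k}{m}.
\]
Since $n/m$ is odd, this equals $i\ell'+jk'$ in $\F_2$.
\end{proof}

\section{Proof of Theorems~\ref{coef}--\ref{main}}\label{sec:main}

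\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{param} gives the equivalence of items (1) and (3). By
Propositions~\ref{key} and \ref{which}, item (1) holds if and only if $p=2$ and
$\spn{A,A^*}$ is standard of a type $(i,j)$ with $i\ell'+jk'\equiv k'\ell'\pmod2$.
Since
\[
\frac{\lcm(k,\ell)}{m}=\frac nm\,k'\ell'\equiv k'\ell'\pmod 2,
\]
Proposition~\ref{translate} shows that this is equivalent to item (2).
\end{proof}

Theorems~\ref{coef} and \ref{list} follow by combining Theorem~\ref{main} with
Lemma~\ref{reduce}.

\end{document}
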